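\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}

\title{Sandwich extensions of convex operators:\\
a direct proof in discrete and continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bion-Nadal and Di Nunno proved that a time-consistent system of convex operators in continuous time, defined on subspaces of $L_p$, $p\in[1,\infty]$, and lying between suitable minorants and majorants, extends to the whole spaces with the same properties. The extension has an attained dual representation and c\`adl\`ag paths.
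We give a short proof of this theorem. The extension is defined by two explicit infima, for an arbitrary set of times and without duality. Its representation and its path regularity then follow from one subgradient inequality.
The continuity assumptions of the original statement turn out to be unnecessary, apart from the regularity of the majorants when $p=\infty$ and the right-continuity of the filtration.
\end{abstract}

\section{Introduction}

The Hahn--Banach theorem extends a linear functional while keeping it below a majorant, and K\"onig's theorem does so while keeping it between a minorant and a majorant, see \cite{FL}. Pricing and risk measurement call for similar results about \emph{operators}. Indeed, the price $x_{s,t}(X)$ at time $s$ of a payoff $X$ due at time $t$ is a random variable, and it may be known only for $X$ in a subspace $L_t$ of $L_p(\F_t)$. Linear operators are treated in \cite{ADR} and \cite{BD13}. Convex operators, which model ask prices in markets with frictions, are treated by Bion-Nadal and Di Nunno in \cite{BD17}.\footnote{Statements of \cite{BD17} are quoted and numbered as in the arXiv version dated May 31, 2016.}

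\bigskip
In a dynamic model the operators are tied together by \emph{time-consistency}, $x_{r,t}=x_{r,s}\circ x_{s,t}$, and this relation may be lost if they are extended one at a time. The main result of \cite{BD17}, Theorem 5.3 there, provides in continuous time an extension that preserves both time-consistency and the \emph{sandwich condition}. This extension is represented by equivalent probability measures, the representation is attained by one measure at all times, and the price processes have c\`adl\`ag versions.

The proof in \cite{BD17}, which is the only one we know of, works on the dual side. Each operator is represented by linear operators, and these are extended by the linear sandwich theorems of \cite{ADR,BD13}. Densities and penalties are pasted along finite sets of times, and time-consistency is deduced from the cocycle condition for the penalties. A weak* compactness argument leads to a countable set of times. Finally the operators and the penalties are carried to all times by right limits, after which representation, time-consistency, and sandwich condition have to be proved again.

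\bigskip
Here we construct the extension first and represent it afterwards. The starting point is that, by convexity, the sandwich condition controls the \emph{increments} of an operator as well as its values. This gives at once a formula for the largest extension of one operator and the continuity needed to pass to the limit in compositions.

\bigskip
Several of the ingredients are known in other settings. The formula for one operator is an inf-convolution, a standard tool for risk measures \cite{BEK}; maximal extensions of this kind, without a sandwich, appear in \cite{CMMR} and \cite{DKN}. Taking a monotone limit of compositions over partitions is Nisio's construction of nonlinear semigroups \cite{Nisio}, see also \cite{NR}. That the extensions decrease when the set of times is refined is already observed in \cite[Lemma 4.3]{BD17}. The study of a conditional operator through its expectation goes back at least to \cite{DS}. It is known that a worst-case measure at time $0$ remains so at later times, see \cite{AP} and the references there. The use of a measure with zero penalty, together with optimal or nearly optimal measures, to obtain c\`adl\`ag versions is due to Delbaen \cite{D} and Bion-Nadal \cite{BN09}.

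No result of these papers is used in our proof. Besides elementary integration theory, it relies on three classical facts, each stated where it is needed: the existence of essential infima, the Hahn--Banach theorem for real functionals, and Doob's theorem on right limits of supermartingales.

\bigskip
To sum up, the argument has three parts:
\begin{enumerate}
\item
A single operator has a largest sandwich preserving extension, given by an explicit infimum.
\item
The infimum over all partitions of the compositions of these extensions is the largest time-consistent extension. Finite, countable, and continuous time are covered at once.
\item
One subgradient at time $0$ is a conditional subgradient at all times. This is the dual representation. It also makes each price process a supermartingale under one equivalent measure and a submartingale under another, which forces right-continuity.
\end{enumerate}

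\bigskip
Section 2 describes the operators and draws the consequences of the sandwich condition. Section 3 extends one operator. Section 4 extends and represents a system of operators. In Section 5 we obtain the theorem in continuous time and compare it with the statements of \cite{BD17}.

\section{Convex operators in $L_p$ and the sandwich condition}

Let $(\Omega,\B,P)$ be a probability space, $\A\subseteq\B$ a $\sigma$-algebra, and $p\in[1,\infty]$. We write $L_p(\B)^+$ for the non-negative cone of $L_p(\B)$. Relations between random variables hold $P$-a.s. Recall that every non-empty family of $\A$-measurable random variables has an $\A$-measurable essential infimum, possibly infinite. If the family is directed downward, the essential infimum is the limit of a decreasing sequence taken from the family \cite[Proposition VI-1-1]{Neveu}.

An operator $x$ is \emph{weak $\A$-homogeneous} if $x(1_AX)=1_Ax(X)$ for all $A\in\A$ and all $X$ in its domain.

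\begin{definition}
A \emph{pair of bounds} $(m,M)$ consists of two positively homogeneous, weak $\A$-homogeneous operators $L_p(\B)^+\to L_p(\A)^+$, with $m$ superadditive and $M$ subadditive. If $p=\infty$, we also require that $M$ is \emph{regular}: $M(Y_n)\to0$ a.s.\ whenever $Y_n\downarrow0$ a.s.
\end{definition}

\begin{definition}\label{def:adm}
Let $L\subseteq L_p(\B)$ be a linear subspace containing the constants. An operator $x:L\to L_p(\A)$ is \emph{admissible} for $(m,M)$ if it is convex, $x(c)=c$ for all $c\in\R$, and it satisfies the \emph{sandwich condition}
\begin{equation}\label{sand}
x(X)+m(Z)\le M(Y)
\end{equation}
for all $X\in L$ and $Y,Z\in L_p(\B)^+$ with $X+Z\le Y$.
\end{definition}

The bounds and the sandwich condition are those of \cite{BD17}. The operators extended there are admissible, since their domains contain $1$ and they have the projection property. We fix $(m,M)$ until the end of Section 3.

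\begin{lemma}\label{lem:incr}
Let $x$ be admissible on $L$.
\begin{enumerate}
\item[(a)]
Let $D\in L$ and $\xi\in L_p(\A)$ satisfy $x(\lambda D)\le\lambda\xi$ for all $\lambda>0$. Then $x(W+D)\le x(W)+\xi$ for all $W\in L$.
\item[(b)]
For all $X,W\in L$ and $Y,Z\in L_p(\B)^+$ with $X+Z\le W+Y$,
\begin{equation}\label{incr}
x(X)\le x(W)+M(Y)-m(Z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/2$ we have the convex combination
$W+D=(1-2\varepsilon)W+\varepsilon(2W)+\varepsilon(D/\varepsilon)$. Hence
\[
x(W+D)\le(1-2\varepsilon)x(W)+\varepsilon x(2W)+\xi,
\]
and (a) follows as $\varepsilon\downarrow0$. For (b), take $D=X-W$ and $\xi=M(Y)-m(Z)$. Since $\lambda D+\lambda Z\le\lambda Y$, the hypothesis of (a) holds by \eqref{sand}.
\end{proof}

On the whole space, admissibility implies the other properties of a price operator.

\begin{lemma}\label{lem:prop}
Let $x$ be admissible on $L_p(\B)$. Then $x$ is monotone, and
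\begin{equation}\label{lip}
|x(X)-x(W)|\le M(Y)\qquad\text{whenever }|X-W|\le Y\in L_p(\B)^+.
\end{equation}
Moreover, $x$ is
\begin{itemize}
\item
\emph{local}: if $X=W$ on $A\in\A$, then $x(X)=x(W)$ on $A$. In particular, $x$ is weak $\A$-homogeneous;
\item
\emph{order continuous}: if $X_n\to X$ a.s.\ and $\sup_n|X_n|\in L_p(\B)$, then $x(X_n)\to x(X)$ a.s.;
\item
\emph{translation invariant}: $x(X+\xi)=x(X)+\xi$ for $\xi\in L_p(\A)$. In particular, $x$ has the \emph{projection property} $x(\xi)=\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity is \eqref{incr} with $Y=Z=0$. The bound \eqref{lip} is \eqref{incr} with $Z=0$, used in both directions.

If $X=W$ on $A$, then $Y=|X-W|$ satisfies $M(Y)=M(1_{A^c}Y)=1_{A^c}M(Y)$, so \eqref{lip} gives locality. Weak $\A$-homogeneity follows by comparing $1_AX$ with $X$ on $A$ and with $0$ on $A^c$.

For order continuity, note that $U_n:=\sup_{k\ge n}|X_k-X|$ belongs to $L_p(\B)$ and decreases to $0$. If $p=\infty$, use \eqref{lip} with $Y=U_n$ and the regularity of $M$. If $p<\infty$, we use the series from the usual proof of the Namioka--Klee theorem. Choose $n_k$ with $\|U_{n_k}\|_p\le k^{-3}$ and set $U:=\sum_k kU_{n_k}\in L_p(\B)^+$. For $n\ge n_k$ we have $|X_n-X|\le U/k$, hence $|x(X_n)-x(X)|\le M(U)/k$.

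Since $x$ is local and fixes the constants, it fixes the simple $\A$-measurable variables. By order continuity it fixes all of $L_p(\A)$. Lemma \ref{lem:incr}(a) with $D=\xi$ then gives $x(X+\xi)\le x(X)+\xi$. Replacing $(X,\xi)$ by $(X+\xi,-\xi)$ gives the reverse inequality.
\end{proof}

\section{Maximal extension of one operator}

Let $x$ be admissible on $L$. A \emph{cover} of $X\in L_p(\B)$ is a triple $(W,Y,Z)$ with $W\in L$, $Y,Z\in L_p(\B)^+$, and $X+Z\le W+Y$. Its \emph{cost} is $x(W)+M(Y)-m(Z)$.

\begin{theorem}\label{thm:static}
The operator
\begin{equation}\label{static}
\bar x(X):=\essinf\big\{x(W)+M(Y)-m(Z):\ (W,Y,Z)\text{ covers }X\big\}
\end{equation}
is an admissible extension of $x$ to $L_p(\B)$. Every admissible extension $y$ of $x$ to $L_p(\B)$ satisfies $y\le\bar x$.
\end{theorem}

\begin{proof}
The cover $(0,|X|,0)$ gives $\bar x(X)\le M(|X|)$. If $(W,Y,Z)$ covers $X$, then $(W,Y+|X|,Z)$ covers $0$, so by \eqref{incr} and subadditivity
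\[
0=x(0)\le x(W)+M(Y)-m(Z)+M(|X|).
\]
Thus $\bar x(X)\ge-M(|X|)$, and $\bar x(X)\in L_p(\A)$.

For $X\in L$, the cover $(X,0,0)$ costs $x(X)$, and by \eqref{incr} every cover costs at least $x(X)$. So $\bar x$ extends $x$. If $X+Z\le Y$, then $(0,Y,Z)$ covers $X$, which gives \eqref{sand} for $\bar x$.

A convex combination of a cover of $X$ and a cover of $X'$ covers the same combination of $X$ and $X'$, and the cost is a convex function of the triple. Taking the essential infimum over each of the two covers in turn, we see that $\bar x$ is convex.

Finally, \eqref{incr} applied to $y$ shows that every cover of $X$ costs at least $y(X)$, because $y(W)=x(W)$ for $W\in L$.
\end{proof}

\section{Maximal extension of a time-consistent system}

Let $(\F_t)_{t\in[0,T]}$ be a right-continuous, $P$-augmented filtration. Only $\F_T$-measurable variables will occur, so we take $\B=\F_T$. Let $\T$ be \emph{any} subset of $[0,T]$ containing $0$ and $T$. All times in this section belong to $\T$.

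\begin{definition}
The family $(m_{s,t},M_{s,t})_{s\le t}$ satisfies the \emph{mM1-condition} of \cite{BD17} if:
\begin{itemize}
\item
each $(m_{s,t},M_{s,t})$ is a pair of bounds $L_p(\F_t)^+\to L_p(\F_s)^+$;
\item
the bounds are \emph{weak time-consistent}: for $r\le s\le t$,
\begin{equation}\label{wtc}
m_{r,t}\le m_{r,s}\circ m_{s,t},\qquad M_{r,s}\circ M_{s,t}\le M_{r,t};
\end{equation}
\item
$m_{0,T}$ is \emph{non degenerate}: $E[m_{0,T}(1_B)]>0$ whenever $P(B)>0$.
\end{itemize}
\end{definition}

\begin{definition}
Let $L_t\subseteq L_p(\F_t)$, $t\in\T$, be linear subspaces containing the constants. A system of operators $x_{s,t}:L_t\to L_s$, $s\le t$, is \emph{admissible} if each $x_{s,t}$ is admissible for $(m_{s,t},M_{s,t})$. It is \emph{time-consistent} if $x_{r,t}=x_{r,s}\circ x_{s,t}$ for all $r\le s\le t$.
\end{definition}

If the data are given for $s<t$ only, one can take the identity for $x_{t,t}$, $m_{t,t}$, and $M_{t,t}$. Throughout this section we fix bounds satisfying mM1 and an admissible time-consistent system $(x_{s,t})$.

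\subsection{Construction of the extension}

Let $\E_{s,t}$ be the set of admissible extensions of $x_{s,t}$ to $L_p(\F_t)$, with values in $L_p(\F_s)$. By Theorem \ref{thm:static} it has a largest element $\bar x_{s,t}$. By the projection property, $\bar x_{t,t}$ is the identity.

\begin{lemma}\label{lem:comp}
If $y\in\E_{r,s}$ and $z\in\E_{s,t}$, then $y\circ z\in\E_{r,t}$.
\end{lemma}

\begin{proof}
The operator $y\circ z$ is convex, since both factors are convex and $y$ is monotone. For $X\in L_t$ we have $z(X)=x_{s,t}(X)\in L_s$, hence $y(z(X))=x_{r,t}(X)$. Let $X+Z\le Y$ in $L_p(\F_t)$, with $Y,Z\ge0$. The sandwich condition for $z$ reads $z(X)+m_{s,t}(Z)\le M_{s,t}(Y)$. The sandwich condition for $y$ then gives
\[
y(z(X))+m_{r,s}(m_{s,t}(Z))\le M_{r,s}(M_{s,t}(Y)),
\]
and we conclude by \eqref{wtc}.
\end{proof}

Let $\Pi_{s,t}$ be the set of finite partitions $\pi=\{s=t_0<\dots<t_n=t\}\subseteq\T$. We set
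\[
x^\pi:=\bar x_{t_0,t_1}\circ\dots\circ\bar x_{t_{n-1},t_n},
\]
which means the identity if $s=t$.

\begin{theorem}\label{thm:dyn}
The operators
\begin{equation}\label{dyn}
\hat x_{s,t}(X):=\essinf_{\pi\in\Pi_{s,t}}x^\pi(X),\qquad X\in L_p(\F_t),
\end{equation}
belong to $\E_{s,t}$ and form a time-consistent system. This system is maximal: if $(y_{s,t})$ is time-consistent and $y_{s,t}\in\E_{s,t}$ for all $s\le t$, then $y_{s,t}\le\hat x_{s,t}$.
\end{theorem}

\begin{proof}
{\it Step 1: Admissibility.}
By Lemma \ref{lem:comp}, $x^\pi\in\E_{s,t}$. In particular $|x^\pi(X)|\le M_{s,t}(|X|)$ by \eqref{lip}. So $\hat x_{s,t}$ takes values in $L_p(\F_s)$, extends $x_{s,t}$, and satisfies \eqref{sand}.

The same lemma and the maximality of $\bar x_{u,w}$ give $\bar x_{u,v}\circ\bar x_{v,w}\le\bar x_{u,w}$ for $u\le v\le w$. As all the factors of $x^\pi$ are monotone, $x^\pi$ decreases when a point is added to $\pi$. Hence the family in \eqref{dyn} is directed downward. Moreover, for $\pi,\sigma\in\Pi_{s,t}$ and $\lambda\in[0,1]$, the convexity of $x^{\pi\cup\sigma}$ yields
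\[
\hat x_{s,t}\big(\lambda X+(1-\lambda)X'\big)\le\lambda x^\pi(X)+(1-\lambda)x^\sigma(X').
\]
Taking essential infima over $\pi$ and $\sigma$ shows that $\hat x_{s,t}$ is convex.

\smallskip
{\it Step 2: Time-consistency.}
Let $r\le s\le t$ and $X\in L_p(\F_t)$. By Step 1, only the partitions containing $s$ are needed to compute $\hat x_{r,t}(X)$. Therefore
\[
\hat x_{r,t}(X)
=\essinf_{\pi\in\Pi_{r,s}}\ \essinf_{\sigma\in\Pi_{s,t}}x^\pi\big(x^\sigma(X)\big)
=\essinf_{\pi\in\Pi_{r,s}}x^\pi\big(\hat x_{s,t}(X)\big)
=\hat x_{r,s}\big(\hat x_{s,t}(X)\big).
\]
The second equality holds because $x^{\sigma_n}(X)\downarrow\hat x_{s,t}(X)$ for some sequence $(\sigma_n)_n$, and $x^\pi$ is monotone and order continuous.

\smallskip
{\it Step 3: Maximality.}
For every $\pi\in\Pi_{s,t}$, monotonicity gives $y_{s,t}=y_{t_0,t_1}\circ\dots\circ y_{t_{n-1},t_n}\le x^\pi$.
\end{proof}

Each $\hat x_{s,t}$ has the properties listed in Lemma \ref{lem:prop}. We abbreviate $\hat x_s:=\hat x_{s,T}$. Time-consistency and the projection property give
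\begin{equation}\label{restr}
\hat x_s(X)=\hat x_{s,t}(\hat x_t(X))=\hat x_{s,t}(X),\qquad s\le t,\quad X\in L_p(\F_t).
\end{equation}

\subsection{Representation of the extension}

We use the Hahn--Banach theorem in the following form: a real-valued convex function $\phi$ on a real vector space, with $\phi(0)=0$, dominates some linear form. (This is the usual statement applied to the sublinear function $Y\mapsto\inf_{\lambda>0}\phi(\lambda Y)/\lambda$.)

\begin{proposition}\label{prop:sub}
For every $X\in L_p(\F_T)$ there is a probability measure $R_X\sim P$ such that $L_p(\F_T)\subseteq L_1(R_X)$ and
\begin{equation}\label{sub}
E_{R_X}[Y|\F_s]\le\hat x_s(X+Y)-\hat x_s(X),\qquad Y\in L_p(\F_T),\quad s\in\T.
\end{equation}
\end{proposition}

\begin{proof}
Choose a linear form $\ell$ on $L_p(\F_T)$ such that
\[
\ell(Y)\le\phi(Y):=E\big[\hat x_0(X+Y)-\hat x_0(X)\big].
\]
For $\xi\in L_p(\F_0)$, translation invariance gives $\ell(\pm\xi)\le\pm E[\xi]$, that is, $\ell(\xi)=E[\xi]$. For $Y\ge0$, inequality \eqref{incr} gives
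\begin{equation}\label{pos}
\ell(Y)\ge-\phi(-Y)\ge E[m_{0,T}(Y)]\ge0.
\end{equation}
If $Y_n\downarrow0$, then $0\le\ell(Y_n)\le\phi(Y_n)\downarrow0$, by order continuity and monotone convergence. So $R_X(B):=\ell(1_B)$ is a probability measure, which vanishes on the $P$-null sets. It is equivalent to $P$ by \eqref{pos} and non degeneracy. Approximating $Y^+$ and $Y^-$ from below by simple variables, we find that every $Y\in L_p(\F_T)$ is $R_X$-integrable, with $E_{R_X}[Y]=\ell(Y)$.

Now fix $Y$ and $s$, and let $\xi\in L_p(\F_s)$ be the right-hand side of \eqref{sub}. For $A\in\F_s$ set $Y':=1_A(Y-\xi)$. By locality and translation invariance, $\hat x_s(X+Y')=\hat x_s(X)$ both on $A$ and on $A^c$. Applying $\hat x_{0,s}$ we get $\phi(Y')=0$. Hence $E_{R_X}[1_A(Y-\xi)]\le0$ for every $A\in\F_s$, which is \eqref{sub}.
\end{proof}

For a probability measure $R\sim P$, the \emph{minimal penalty} is
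\begin{equation}\label{pen}
\hat\alpha_{s,t}(R):=\esssup_{W\in L_p(\F_t)}\big\{E_R[W|\F_s]-\hat x_{s,t}(W)\big\}\ge0.
\end{equation}
To give this a meaning for every $R$, we read $E_R[W|\F_s]$ as $E_R[W^+|\F_s]-E_R[W^-|\F_s]$, with the convention $\infty-\infty:=-\infty$ here and below. We set
\[
\mathcal R:=\{R\sim P:\ \hat\alpha_{0,T}(R)<\infty\}.
\]

\begin{corollary}\label{cor:rep}
Let $X\in L_p(\F_t)$. Then $R_X\in\mathcal R$ and, for all $s\le t$,
\begin{equation}\label{rep}
\hat x_{s,t}(X)=\esssup_{R\in\mathcal R}\big\{E_R[X|\F_s]-\hat\alpha_{s,t}(R)\big\}
=E_{R_X}[X|\F_s]-\hat\alpha_{s,t}(R_X).
\end{equation}
The same holds with the essential supremum taken over all $R\sim P$.
\end{corollary}

\begin{proof}
By \eqref{pen}, $\hat x_{s,t}(X)\ge E_R[X|\F_s]-\hat\alpha_{s,t}(R)$ for every $R\sim P$. By \eqref{restr} and \eqref{sub} with $Y=W-X$, the supremum defining $\hat\alpha_{s,t}(R_X)$ is attained at $W=X$. So equality holds for $R=R_X$. The supremum defining $\hat\alpha_{0,T}(R_X)$ is attained at $W=X$ for the same reason, so it is finite.
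\end{proof}

\section{Sandwich extension in continuous time}

We now take $\T=[0,T]$. As in \cite{BD17}, a system $(x_{s,t})$ is \emph{right-continuous} if $x_{s_n,t}(X)\to x_{s,t}(X)$ a.s.\ for every $t$, every $X$ in the domain, and every sequence $s_n\downarrow s$ with $s<s_n\le t$.

We recall Doob's theorem \cite[Chapter 1, Proposition 3.14]{KS}. Let $(V_s)_{s\ge0}$ be a supermartingale under a probability measure $Q$. Then, outside one $Q$-null set, the limits $V_{s+}:=\lim_{u\downarrow s,\,u\in\mathbb Q}V_u$ exist for all $s$ and form a c\`adl\`ag path. Moreover, each $V_{s+}$ is $Q$-integrable and $E_Q[V_{s+}|\F_s]\le V_s$.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$, and let $(x_{s,t})_{s,t\in[0,T]}$ be a time-consistent system on $(L_t)_{t\in[0,T]}$, admissible for bounds satisfying mM1. Then the system $(\hat x_{s,t})_{s,t\in[0,T]}$ given by \eqref{dyn} has the following properties.
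\begin{enumerate}
\item[(a)]
It is a time-consistent, sandwich preserving, convex extension of $(x_{s,t})$ to $(L_p(\F_t))_{t\in[0,T]}$, and it is the largest one. Each $\hat x_{s,t}$ is monotone, weak $\F_s$-homogeneous, order continuous, and has the projection property.
\item[(b)]
It admits the representation \eqref{rep} with the minimal penalty. For each $X\in L_p(\F_t)$, one measure $R_X\in\mathcal R$ attains the supremum for all $s\le t$.
\item[(c)]
It is right-continuous, and for each $X\in L_p(\F_t)$ the process $(\hat x_{s,t}(X))_{0\le s\le t}$ has a c\`adl\`ag version.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{thm:dyn} with Lemma \ref{lem:prop}, and part (b) is Corollary \ref{cor:rep}.

For (c), by \eqref{restr} it suffices to consider $V_s:=\hat x_s(X)$ with $X\in L_p(\F_T)$. Let $r\le s$. Time-consistency and translation invariance give
\[
\hat x_r(V_s)=\hat x_{r,s}(V_s)=V_r,\qquad \hat x_r(X-V_s)=\hat x_{r,s}(0)=0.
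\]
We apply \eqref{sub} at time $r$ twice: at the point $0$ with $Y=V_s$, and at the point $X$ with $Y=-V_s$. The result is
\[
E_{R_0}[V_s|\F_r]\le V_r\le E_{R_X}[V_s|\F_r].
\]
So $V$ is a supermartingale under $R_0$, and $-V$ is a supermartingale under $R_X$. Both measures are equivalent to $P$. Keep $V$ and the filtration constant after $T$. By Doob's theorem, the process $(V_{s+})_s$ is c\`adl\`ag and
\[
E_{R_0}[V_{s+}|\F_s]\le V_s\le E_{R_X}[V_{s+}|\F_s].
\]
The filtration is right-continuous and augmented, so $V_{s+}$ is $\F_s$-measurable. Hence $V_{s+}=V_s$ a.s.\ for every $s$, and $(V_{s+})_s$ is a c\`adl\`ag version of $V$. A sequence $s_n\downarrow s$ involves only countably many times, so $V_{s_n}\to V_s$ a.s.
\end{proof}

\subsection{Comparison with the original statements}

The hypotheses of \cite[Theorem 5.3]{BD17} imply those of Theorem \ref{thm:main}, because the mM2-condition assumed there includes mM1. Thus Theorem \ref{thm:main} contains that theorem, together with the maximality of the extension and the minimality of the penalty in \cite[Corollary 5.4]{BD17}. The following assumptions of \cite{BD17} have not been used: the four further requirements of mM2, the right-continuity and the Fatou property of $(x_{s,t})$, the countable generation of the $\sigma$-algebras, the closedness of the domains, the inclusion $L_t\subseteq L_T$, and the stability property
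\begin{equation}\label{stab}
1_AX\in L_t\qquad\text{for }X\in L_t,\ A\in\F_s,\ s<t.
\end{equation}

In \cite{BD17}, the operator $\hat x_{0,T}$, and with it the set $\mathcal R$, is defined through the maximal extension over a countable dense set of times. We check that this gives the same objects as \eqref{dyn}.

\begin{corollary}\label{cor:grid}
In the setting of Theorem \ref{thm:main}, assume \eqref{stab}. Let $\T$ be a dense subset of $[0,T]$ containing $0$ and $T$, and let $(\hat x^\T_{s,t})$ be the maximal extension of $(x_{s,t})_{s,t\in\T}$. Then $\hat x^\T_{s,t}=\hat x_{s,t}$ for all $s\le t$ in $\T$.
\end{corollary}

\begin{proof}
Let $t<T$. By \eqref{stab}, every simple $\F_t$-measurable $\xi$ lies in $L_T$, and then $\xi=\hat x_t(\xi)=x_{t,T}(\xi)\in L_t$. By order continuity, $\E_{s,t}$ has only one element. This settles the case $t<T$.

Let $s\in\T$, $s<T$, and let $\pi$ be any partition of $[s,T]$. Choose $u\in\T$ strictly between the last two points of $\pi$. Since $\E_{s,u}$ has only one element,
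\[
x^\pi\ge x^{\pi\cup\{u\}}=\bar x_{s,u}\circ\bar x_{u,T}\ge\hat x^\T_{s,T}.
\]
So $\hat x_{s,T}\ge\hat x^\T_{s,T}$. The reverse inequality is clear from \eqref{dyn}.
\end{proof}

This proof shows that \eqref{stab} is restrictive: it makes $L_t$ dense in $L_p(\F_t)$ for $t<T$. If it is imposed also for $s=t$ and the domains are closed, then $L_t=L_p(\F_t)$ for all $t$ and $\hat x_{s,t}=x_{s,t}$. The proof of Theorem \ref{thm:main} makes no use of this, and it applies to finite dimensional domains as well.

\begin{remark}
Order continuity provides the lower semicontinuity asked of an extension in \cite{BD17}. For $p=\infty$ it contains the Fatou property of that paper, and for every $p$ it contains the Fatou property along dominated sequences adopted in \cite{BD20}. For $p<\infty$ it implies norm continuity, since a norm convergent sequence has a dominated, a.s.\ convergent subsequence, whose image is dominated by \eqref{lip}.

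For $p<\infty$, the operator to be extended in \cite{BD17} satisfies the Fatou inequality along all norm bounded, a.s.\ convergent sequences. This form need not pass to any extension of a single operator. Take $p=1$, $\A$ trivial, $L=\R$, and $m=M=E$. The only admissible extension is $E$, and the inequality fails along $X_n=-n1_{B_n}$ if $B_n$ decreases and $P(B_n)=1/n$.
\end{remark}

\begin{remark}
The dual formulas of \cite[Theorems 3.1 and 4.4]{BD17} also follow from \eqref{sub}. For $X\in L_p(\F_t)$, consider $\Lambda:=E_{R_X}[\,\cdot\,|\F_s]$ on $L_p(\F_t)$. By \eqref{sub} and \eqref{incr}, $m_{s,t}\le\Lambda\le M_{s,t}$ on $L_p(\F_t)^+$. By Bayes' formula, $\Lambda=E[f\,\cdot\,|\F_s]$ for an $\F_t$-measurable $f>0$ with $E[f|\F_s]=1$. Since $fY$ is integrable for all $Y\in L_p(\F_t)$, we have $f\in L_q(\F_t)$, where $q$ is conjugate to $p$. So the supremum in \eqref{rep} may be taken over densities of this kind, and it is still attained.

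A single operator corresponds to $\T=\{0,T\}$ and $\F_0=\A$. Non degeneracy is then not needed if we allow $f\ge0$, because $R_X=P$ on $\F_0$. Moreover, the penalty can be computed on $L$ alone. Indeed, if $\Lambda$ is linear and lies between $m$ and $M$, then $\Lambda(X)\le\Lambda(W)+M(Y)-m(Z)$ for every cover of $X$, so that $\Lambda(X)-\bar x(X)\le\esssup_{W\in L}\{\Lambda(W)-x(W)\}$.
\end{remark}

\begin{remark}
By restriction, the previous remark represents every admissible operator on a subspace. In \cite[Theorem 2.1]{BD17} such a representation is stated without the sandwich condition, but some additional hypothesis is necessary. Let $\A$ be trivial, let $\theta$ be uniformly distributed on $(0,1)$, and define $x(a+b\theta):=a$ on the span $L$ of $1$ and $\theta$. This operator is linear and monotone. It has the Fatou property, since a.s.\ convergence in $L$ forces convergence of the coefficients. A form $E[f\,\cdot\,]$ with $f\ge0$ has finite penalty only if it equals $x$ on $L$. This requires $E[f]=1$ and $E[f\theta]=0$, which is impossible. Theorems \ref{thm:static}, \ref{thm:dyn}, and \ref{thm:main} show that the extension results are not affected.
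\end{remark}

\end{document}
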